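\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Cl{\mathrm{Cl}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\NS{\mathrm{NS}}
\newcommand\Eff{\mathrm{Eff}}
\newcommand\Nef{\mathrm{Nef}}
\newcommand\MW{\mathrm{MW}}
\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Surfaces with infinitely many negative curves]{Surfaces of Picard number three \\ with infinitely many negative curves}
\author{Claude}
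\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which integers occur infinitely often as self-intersections of negative curves on minimal complex surfaces of each Kodaira dimension, and the least Picard number needed. For all $m\geq 1$ and $\rho\geq 3$ we construct a simply connected surface with ample canonical class and Picard number $\rho$ which contains infinitely many smooth curves of self-intersection $-m$. When $\rho=3$ we find all its negative curves and compute its nef and effective cones. We also show that infinitely many smooth curves of genus $g$ and self-intersection $-m$ occur in Picard number three if and only if $(m,g)\neq(1,0)$.
\end{abstract}
\maketitle

\section{Introduction}

Each curve of negative self-intersection on a projective surface spans an extremal ray of the effective cone. The bounded negativity conjecture predicts that, on a fixed complex surface, the self-intersections of these curves take finitely many values. If it holds, then on a surface with infinitely many negative curves some value is taken infinitely often. One would like to know which values can be repeated in this way, and on which surfaces.

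This problem was taken up by Bauer, Harbourne, Knutsen, K\"uronya, M\"uller-Stach, Roulleau and Szemberg \cite[Section 4]{BHK}. They showed that every negative integer $-m$ can be repeated infinitely often, and that for $m>1$ the curves can be chosen smooth of any given genus $g$. They asked about the case $m=1$, $g>1$, which was recently settled by Li and Liu \cite{LL} by means of elliptic surfaces. In another direction, Fallucca, Pignatelli and Polizzi \cite{FPP} proved that many surfaces of general type have non-polyhedral pseudo-effective cones. Their criterion gives no information on the self-intersections of negative curves. These works leave the following question unanswered.

\begin{question}\label{q}
Let $m\geq 1$. Is there a minimal surface of general type with infinitely many curves of self-intersection $-m$? How small can the Picard number of a surface with infinitely many such curves be, if we prescribe either its Kodaira dimension or the genus of the curves?
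\end{question}

The Picard number is at least three, because a cone in the plane has at most two extremal rays. The usual way to obtain examples of general type is to take a ramified cover of a surface with many automorphisms. But a cover of degree $d\geq 2$ multiplies self-intersections by $d$, unless the curves split or lie in the branch locus. Moreover, negative curves cannot split if the cover preserves the Picard number, as Keum and Lee observed \cite[Section 2]{KL}. So a cover of a smooth surface with the same Picard number never has infinitely many curves of self-intersection $-1$. We use a singular base instead, on which the relevant curves have self-intersection $-1/4$. This leads to a complete answer to Question \ref{q}.

\begin{theorem}\label{general}
Let $m\geq 1$ and $\rho\geq 3$. There is a simply connected smooth projective surface $X$ with $K_X$ ample and $\rho(X)=\rho$ which contains infinitely many smooth irreducible curves of self-intersection $-m$.
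\end{theorem}

On a surface of general type the genera of such curves necessarily tend to infinity (Remark \ref{genus}). For curves of fixed genus we obtain the results of \cite{BHK,LL} with the optimal Picard number.

\begin{theorem}\label{elliptic}
Let $m\geq 1$ and $g\geq 0$. The least Picard number of a smooth projective surface with infinitely many smooth irreducible curves of genus $g$ and self-intersection $-m$ is $10$ if $(m,g)=(1,0)$, and is $3$ otherwise. In the second case it is attained by a minimal surface, which is a K3 surface if $(m,g)=(2,0)$ and has Kodaira dimension one for all other pairs.
\end{theorem}

In Picard number three our examples have no further negative curves, and their cones are all of the same shape.

\begin{theorem}[Negative curves]\label{cones}
The surfaces of Picard number three in Theorems \ref{general} and \ref{elliptic} can be chosen with the following properties.
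\begin{enumerate}
\item The negative curves are smooth curves $C_k$, $k\in\ZZ$, with
\[ C_j\cdot C_k=m\big((j-k)^2-1\big). \]
In particular all of them have self-intersection $-m$.
\item There is an effective nef divisor $\Phi$ with $\Phi^2=0$ such that $\Eff(X)$ is closed and is generated by $\Phi$ and the $C_k$. The cone $\Nef(X)$ is generated by $\Phi$ and the divisors $\Phi+C_k+C_{k+1}$.
\item In the case of general type every nef divisor is semiample, although $X$ is not a Mori dream space.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{table}
A minimal surface of Kodaira dimension $\kappa$ with infinitely many curves of self-intersection $-m<0$ exists if and only if $\kappa\geq 1$ or $(\kappa,m)=(0,2)$. In each of these cases the least possible Picard number is three.
\end{corollary}

The idea of computing cones through a finite cover with the same Picard number is used systematically in \cite{KL}. Covers were used earlier to transport the geometry of $E\times E$ to surfaces of general type, notably by Koll\'ar (see \cite[Section 1.5]{Laz}). Smooth finite covers of orbifolds were constructed in general by Kresch and Vistoli \cite{KV}. Noether--Lefschetz theorems for double covers and for normal threefolds are due to Buium \cite{Bu} and to Ravindra and Srinivas \cite{RS}. For $m=1$ we need a cover whose degree is exactly the order of the largest local fundamental group, so we prove the required statement directly (Proposition \ref{cover}). As in \cite{BHK,LL}, the curves in Theorem \ref{elliptic} are sections of an elliptic fibration.

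\bigskip

{\bf Notations.} The ground field is $\CC$. For a normal projective $\QQ$-factorial surface $Y$ we use the following symbols. \\
$Y^\circ$ : the smooth locus of $Y$. \\
$N^1(Y)$ : the real N\'eron--Severi space, of dimension $\rho(Y)$. \\
$\Eff(Y)$, $\Nef(Y)$ : the effective cone and the nef cone in $N^1(Y)$. \\
$\MW(Y)$ : the group of sections, when $Y$ is a smooth Jacobian elliptic surface. \\
A negative curve is an integral curve of negative self-intersection. A property holds for a very general point if it holds outside a countable union of proper closed analytic subsets.

\section{Preliminaries}

We first collect the results from the literature that enter the proofs. Then we give a criterion which determines the cones of all our examples of Picard number three.

\subsection{Hyperplane sections}

Let $I\subset\PP^N\times\check\PP^N$ be the incidence variety, with projections $a$ and $b$. We consider perverse sheaves with complex coefficients.

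\begin{theorem}[{\cite[Section 5]{Br}, \cite[Chapter IV]{KW}}]\label{radon}
The Radon transform
\[ K\longmapsto{}^pH^0\big(Rb_*a^*K[N-1]\big) \]
induces an equivalence between the categories of perverse sheaves on $\PP^N$ and on $\check\PP^N$, each taken modulo the constant perverse sheaves. In particular, the transform of a non-constant simple perverse sheaf has exactly one non-constant composition factor.
\end{theorem}

\begin{theorem}[{\cite[4.1.1, 4.2.6]{De}}]\label{deligne}
Let $\pi:\mathcal X\to U$ be a smooth projective morphism onto a smooth connected variety. The monodromy representation on $H^i(X_u,\CC)$ is semisimple. Its invariant part is the image of $H^i(\overline{\mathcal X},\CC)$, for any smooth projective compactification $\overline{\mathcal X}$ of $\mathcal X$.
\end{theorem}

\begin{theorem}[{\cite[Part II, 1.2]{GM}}]\label{lefschetz}
Let $V$ be a smooth connected threefold and let $\gamma:V\to\PP^N$ be a morphism with finite fibres. For a general hyperplane $H$, the surface $\gamma^{-1}(H)$ is connected and $\pi_1(\gamma^{-1}(H))\to\pi_1(V)$ is an isomorphism.
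\end{theorem}

\subsection{Families of curves on a surface}

\begin{lemma}\label{severi}
Let $S$ be a smooth projective surface. Let $W$ be an irreducible variety parametrizing distinct integral curves $\Gamma\subset S$ of geometric genus $g$, with $-K_S\cdot\Gamma=d>0$. Then $\dim W\leq d+g-1$.
\end{lemma}

\begin{proof}
Let $\nu:B\to S$ be the normalization of a general member. Let $N'$ be the quotient of the normal sheaf of $\nu$ by its torsion. Then $\dim W\leq h^0(B,N')$ by \cite{AC} (see also \cite[Section 3.B]{HM}). The line bundle $N'$ has degree at most $2g-2+d$. So it embeds in a line bundle of degree $2g-2+d$, which has exactly $d+g-1$ independent sections.
\end{proof}

\subsection{Cones in Picard number three}

\begin{proposition}\label{criterion}
Let $X$ be a smooth projective surface with $\rho(X)=3$, and let $m>0$. Suppose that $X$ has integral curves $C_k$, $k\in\ZZ$, and an effective nef divisor $\Phi$ such that
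\[ \Phi^2=0,\qquad \Phi\cdot C_k=m,\qquad C_j\cdot C_k=m\big((j-k)^2-1\big). \]
Put $N_k=\Phi+C_k+C_{k+1}$. Then the following hold.
\begin{enumerate}
\item $\Nef(X)$ is generated by $\Phi$ and the $N_k$. A rational nef class is a combination of them with non-negative rational coefficients.
\item The $C_k$ are the only negative curves on $X$.
\item $\Eff(X)$ is closed and is generated by $\Phi$ and the $C_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $D\in N^1(X)$ put $q_D(j)=D\cdot C_j$. For $D=\Phi,C_0,C_1$ this function is $m$, $m(j^2-1)$, $m(j^2-2j)$ respectively. These polynomials are linearly independent. Hence $D\mapsto q_D$ identifies $N^1(X)$ with the space of polynomials of degree at most two. We have
\[ q_{N_k}(j)=2m(j-k)(j-k-1). \]
So $N_k$ has degree zero on $C_k$ and $C_{k+1}$. On any other curve each of its three summands has non-negative degree. Thus $N_k$ is nef.

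Let $q$ be a polynomial of degree at most two which is non-negative on $\ZZ$. If $\deg q\leq 1$, then $q$ is a non-negative constant. Otherwise $q=c(j-\alpha)^2+c'$ with $c>0$. Write
\[ \alpha=(1-\lambda)(k+\tfrac12)+\lambda(k+\tfrac32),\qquad k\in\ZZ,\quad 0\leq\lambda\leq 1 . \]
Comparing the two leading coefficients and the values at $j=k+1$, we find
\[ q(j)=c(1-\lambda)(j-k)(j-k-1)+c\lambda(j-k-1)(j-k-2)+q(k+1). \]
Therefore every class which is non-negative on all the $C_j$ is a non-negative combination of $\Phi$ and the $N_k$, and in particular is nef. The coefficients are rational if the class is. This proves (1).

An integral curve different from all the $C_j$ is non-negative on each of them, so it is nef. This proves (2). Finally, the Zariski decomposition writes a pseudo-effective class as a nef class plus a non-negative combination of negative curves. So (3) follows from (1) and (2).
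\end{proof}

\section{A rational surface with three singular points}\label{base}

Let $S\to\PP^1$ be the relatively minimal elliptic surface with Weierstrass equation
\begin{equation}\label{eq}
y^2=x^3+sx+1,
\end{equation}
where $s$ is the coordinate on $\PP^1$. It has a fibre of type $I_1$ over each root of $4s^3+27$. In the coordinate $t=1/s$ the equation becomes $y^2=x^3+t^3x+t^6$, so the fibre over $\infty$ has type $III^*$. There are no other singular fibres. Hence $S$ is rational, $\rho(S)=10$, and $-K_S$ is the class $F$ of a fibre.

By the classification of Oguiso and Shioda \cite{OS}, the group $\MW(S)$ is infinite cyclic, with a generator of height $1/2$. We write $P_k\subset S$ for the section which is $k$ times this generator. Each $P_k$ is a smooth rational curve with $P_k^2=-1$.

The fibre $III^*$ is a chain of seven $(-2)$-curves with multiplicities $1,2,3,4,3,2,1$, together with a $(-2)$-curve of multiplicity $2$ which meets the middle one. Let
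\[ \sigma:S\longrightarrow Y \]
be the contraction of all its components except the one of multiplicity $4$. The surface $Y$ is normal, projective and $\QQ$-factorial, with $\rho(Y)=3$. It has three singular points, of types $A_3$, $A_3$ and $A_1$. Let $\Theta\subset Y$ be the image of the component of multiplicity $4$, and put $\Gamma_k=\sigma(P_k)$. Then $4\Theta$ is a fibre of $Y\to\PP^1$ and $K_Y\sim-4\Theta$.

\begin{lemma}\label{numbers}
We have $\Theta^2=0$, $\Theta\cdot\Gamma_k=\frac14$ and $\Gamma_j\cdot\Gamma_k=\frac14\big((j-k)^2-1\big)$.
\end{lemma}

\begin{proof}
The first two equalities hold because $4\Theta$ is a fibre. The section $P_k$ meets one component $E_1$ of multiplicity $1$. This is an end of a contracted chain $E_1,E_2,E_3$. Hence
\[ \sigma^*\Gamma_k=P_k+\tfrac34E_1+\tfrac12E_2+\tfrac14E_3,\qquad \Gamma_k^2=-1+\tfrac34=-\tfrac14 . \]

The class $\sigma^*(\Gamma_j-\Gamma_k)$ differs from $P_j-P_k$ by a vertical class. It is orthogonal to the contracted curves and to $F$, hence to every fibre component. By the definition of the height pairing \cite{Sh}, its square is minus the height of $P_{j-k}$. Thus $(\Gamma_j-\Gamma_k)^2=-(j-k)^2/2$, which gives the last equality.
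\end{proof}

\begin{lemma}\label{pi}
The smooth locus $Y^\circ$ is simply connected.
\end{lemma}

\begin{proof}
The affine surface \eqref{eq} is a dense Zariski open subset of $Y^\circ$. Put $z=s+x^2$. Then \eqref{eq} becomes $xz=y^2-1$. This is a smooth affine quadric, which is homotopy equivalent to the $2$-sphere. The fundamental group of a dense Zariski open subset of a smooth variety surjects onto that of the variety.
\end{proof}

\begin{definition}\label{adm}
Consider a normal surface whose singular points are of type $A$. Near such a point it is the quotient $\CC^2/\mu_n$ by the action $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. An integral curve on it is \emph{admissible} if it is smooth at the smooth points of the surface and its reduced preimage in each of these charts $\CC^2$ is smooth.
\end{definition}

\begin{lemma}\label{local}
The divisor $\Theta$ generates the local class group at each singular point of $Y$. Every curve $\Gamma_k$ is admissible.
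\end{lemma}

\begin{proof}
The minimal resolution of $\CC^2/\mu_n$ has a chart with coordinates $u^n$ and $v/u^{n-1}$. In it, $\{u^n=0\}$ is an end component of the exceptional chain, minus its intersection with the rest of the chain. A smooth curve germ which crosses this part of the chain transversally has an equation $v/u^{n-1}=\varphi(u^n)$, with $\varphi$ holomorphic. Its preimage in $\CC^2$ is the smooth curve $v=u^{n-1}\varphi(u^n)$. The function $v-u^{n-1}\varphi(u^n)$ transforms by a faithful character of $\mu_n$, so the germ generates the local class group $\ZZ/n\ZZ$.

The strict transform of $\Theta$ meets each of the three contracted chains in this way. The section $P_k$ meets one of them in this way and misses the other two.
\end{proof}

\section{Surfaces of general type}

\subsection{Smooth covers with the same Picard number}

In this subsection $Y$ is any normal projective rational surface whose singular points are of type $A$.

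\begin{proposition}\label{cover}
Let $\Theta$ be a Weil divisor on $Y$ which generates the local class group at every singular point. Let $d\geq 2$ be an integer such that $d\Theta$ is Cartier, and let $\mathcal C$ be a countable set of admissible curves. Then there is a finite morphism $f:X\to Y$ of degree $d$ with the following properties.
\begin{enumerate}
\item $X$ is a smooth connected projective surface and $K_X$ is ample.
\item $\pi_1(X)$ is a quotient of $\pi_1(Y^\circ)$.
\item For every $\Gamma\in\mathcal C$ the divisor $f^*\Gamma$ is a smooth irreducible curve.
\item $f^*:N^1(Y)\to N^1(X)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L=\Theta+A$, where $A$ is a sufficiently high multiple of an ample Cartier divisor. We may assume that $H^0(Y,L)\neq 0$, that $dL$ is very ample, and that $K_Y+(d-1)L$ is ample and has a non-zero section. Put
\[ R=\bigoplus_{j\geq 0}H^0(Y,\OO_Y(jL)),\qquad V=\mathrm{Proj}\,R[w],\qquad \deg w=1 . \]

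\medskip
\emph{Step 1. The threefold $V$.} This is a normal projective rational threefold. The complement of its vertex $o$ is
\[ p:\mathrm{Spec}_Y\bigoplus_{j\geq 0}\OO_Y(-jL)\longrightarrow Y . \]
Over $Y^\circ$ it is the total space of the line bundle $L$, with zero section $w=0$. Over a chart $\CC^2/\mu_n$ it is $(\CC^2\times\CC)/\mu_n$. The group acts faithfully on the last factor, because $L$ generates the local class group. So this action is free away from the origin.

Hence $V$ has finitely many singular points. Let $V^\circ$ be its smooth locus. The complement of $p^{-1}(Y^\circ)$ in $V$ has codimension at least two, so
\begin{equation}\label{pic}
\Pic(V^\circ)\cong\Cl(Y)
\end{equation}
by pull-back.

The forms of degree $d$ in $R[w]$ have no common zero on $V$. They define a finite morphism $\gamma:V\to\PP^N$, with $N\geq 4$. It is birational onto its image. Indeed, the ratios of elements of $R_d$ generate $\CC(Y)$, and for $0\neq r\in R_1$ the function $w/r=wr^{d-1}/r^d$ generates $\CC(V)$ over $\CC(Y)$.

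Let $U\subset\check\PP^N$ be the dense open set of points $u$ for which the divisor $X_u=\gamma^{-1}(H_u)$ is smooth and lies in $V^\circ\setminus\{o\}$. We take $X=X_u$ for a very general $u\in U$. It has an equation
\[ w^d+s_1w^{d-1}+\dots+s_d=0,\qquad s_j\in R_j . \]
So $f=p|_X$ is finite of degree $d$.

\medskip
\emph{Step 2. Proof of (1) and (2).} Theorem \ref{lefschetz} shows that $X$ is connected and $\pi_1(X)\cong\pi_1(V^\circ)$. The latter group is a quotient of $\pi_1(p^{-1}(Y^\circ))\cong\pi_1(Y^\circ)$.

Adjunction in the total space of $L$ gives
\begin{equation}\label{canonical}
K_X\sim f^*\big(K_Y+(d-1)L\big)
\end{equation}
on $f^{-1}(Y^\circ)$. The complement of this set in $X$ is finite, so \eqref{canonical} holds on $X$. Thus $K_X$ is ample. We also see that $p_g(X)>0$.

\medskip
\emph{Step 3. Proof of (3).} Let $\Gamma\in\mathcal C$, and let $T\subset V$ be the closure of $p^{-1}(\Gamma\cap Y^\circ)$. It is an irreducible surface. Over a chart $\CC^2/\mu_n$ it is $(D\times\CC)/\mu_n$, where $D\subset\CC^2$ is the smooth preimage of $\Gamma$. Hence $T$ is smooth away from $o$ and the singular points of $V$.

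By Bertini's theorem, $X_u\cap T$ is a smooth curve for general $u$. It is connected, because it is an ample divisor on $T$. Over $Y^\circ$ it is the scheme-theoretic preimage of $\Gamma$, so it equals $f^*\Gamma$. As $\mathcal C$ is countable, a very general $u$ works for all $\Gamma\in\mathcal C$.

\medskip
\emph{Step 4. The monodromy.} Let $\pi:\mathcal X\to U$ be the family of the surfaces $X_u$, and let $K=\gamma_*IC_V$. Since $\gamma$ is finite and birational onto its image, $K$ is the intersection complex of $\gamma(V)$. So $K$ is simple, and it is non-constant because $N\geq 4$.

The complex $IC_V$ equals $\CC[3]$ on $V^\circ$. By proper base change, the restriction of $Rb_*a^*K[N-1]$ to $U$ is $R\pi_*\CC[N+2]$. Hence the Radon transform of $K$ restricts to $R^2\pi_*\CC[N]$ on $U$. The restriction of a simple perverse sheaf to an open set is simple or zero. By Theorem \ref{radon}, the local system $R^2\pi_*\CC$ therefore has at most one non-trivial composition factor. By Theorem \ref{deligne},
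\begin{equation}\label{split}
H^2(X,\CC)=H^2(X,\CC)^{\mathrm{inv}}\oplus M,
\end{equation}
where the representation $M$ of $\pi_1(U,u)$ is zero or irreducible.

Next we compute the invariant part. Let $\widetilde V\to V$ be a projective resolution which is an isomorphism over $V^\circ$. The incidence variety in $\widetilde V\times\check\PP^N$ is a $\PP^{N-1}$-bundle over $\widetilde V$, and it compactifies $\mathcal X$. Its second cohomology is spanned by $H^2(\widetilde V,\CC)$ and the hyperplane class of $\check\PP^N$. The latter vanishes on $X$. The former is spanned by divisor classes, since $\widetilde V$ is rational. As $X\subset V^\circ$, Theorem \ref{deligne} and \eqref{pic} give
\[ H^2(X,\CC)^{\mathrm{inv}}=f^*N^1(Y)\otimes\CC . \]

\medskip
\emph{Step 5. Proof of (4).} For each integral class, its Hodge locus in the universal cover of $U$ is a closed analytic subset. As $u$ is very general, every class in $\NS(X)$ stays of type $(1,1)$ along every path in $U$. So $\NS(X)\otimes\CC$ is a subrepresentation of $H^2(X,\CC)$, and it contains the invariant part. By \eqref{split} it is either the invariant part or the whole of $H^2(X,\CC)$. The second case is impossible since $p_g(X)>0$. Hence $f^*$ is surjective. It is injective by the projection formula.
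\end{proof}

\subsection{The examples}

From now on $Y$, $\Theta$ and $\Gamma_k$ are again as in Section \ref{base}.

\begin{proof}[Proof of Theorem \ref{general}]
Let $Y_\rho$ be the blow-up of $Y$ at $\rho-3$ distinct points which lie neither on $\Theta$ nor on any $\Gamma_k$. We keep the names $\Theta$ and $\Gamma_k$ for the preimages of these curves. We have $\rho(Y_\rho)=\rho$, and $Y_\rho^\circ$ is simply connected by Lemma \ref{pi}.

By Lemma \ref{local}, Proposition \ref{cover} applies to $Y_\rho$ with $d=4m$ and $\mathcal C=\{\Gamma_k\}_{k\in\ZZ}$. We obtain $f:X\to Y_\rho$, where $X$ is smooth and simply connected, $K_X$ is ample and $\rho(X)=\rho$. The curves $C_k=f^*\Gamma_k$ are distinct, smooth and irreducible. By Lemma \ref{numbers},
\begin{equation}\label{int}
C_j\cdot C_k=4m\,\Gamma_j\cdot\Gamma_k=m\big((j-k)^2-1\big).
\end{equation}
In particular $C_k^2=-m$ for all $k$.
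\end{proof}

\begin{proposition}\label{conesgt}
For $\rho=3$ the surface $X$ just constructed has properties (1)--(3) of Theorem \ref{cones}.
\end{proposition}

\begin{proof}
Put $\Phi=f^*\Theta$. This is an effective nef divisor with $\Phi^2=0$ and $\Phi\cdot C_k=m$. In view of \eqref{int}, Proposition \ref{criterion} gives (1) and (2).

For (3) we descend to $Y$, as in \cite[Section 2]{KL}. The divisor $\Theta$ is semiample, since $4\Theta$ is a fibre. The divisor $M_k=\Theta+\Gamma_k+\Gamma_{k+1}$ is nef, because its pull-back $N_k$ is nef, and $M_k^2=\frac12$. So $M_k-K_Y\sim M_k+4\Theta$ is nef and big. As $Y$ has Du Val singularities, $M_k$ is semiample by the base point free theorem \cite[Theorem 3.3]{KM}. Thus $\Phi$ and all the $N_k$ are semiample.

Since $X$ is simply connected, numerical and $\QQ$-linear equivalence agree on $X$. By Proposition \ref{criterion}(1), every nef divisor is then semiample. Finally, $\Eff(X)$ has infinitely many extremal rays, so $X$ is not a Mori dream space.
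\end{proof}

\begin{remark}\label{genus}
Let $X$ be any smooth surface of general type. Write $K_X$ numerically as $A+E$, with $A$ an ample and $E$ an effective $\QQ$-divisor. A curve $C\not\subset\mathrm{Supp}\,E$ of arithmetic genus $g$ with $C^2=-m$ satisfies $A\cdot C\leq 2g-2+m$. Such curves lie in finitely many numerical classes, and a negative curve is the only curve in its class. So there are finitely many of them for each pair $(m,g)$. In our examples of Picard number three, \eqref{canonical} shows that the genus of $C_k$ is a quadratic polynomial in $k$.
\end{remark}

\section{Curves of fixed genus}

\subsection{Base change}

Fix $m\geq 1$ and $g\geq 0$ with $m+g\geq 2$, and put $\beta=2g-2+5m$.

\begin{lemma}\label{hurwitz}
For any $\beta$ distinct points of $\PP^1\setminus\{\infty\}$ there is a cover $h:B\to\PP^1$ of degree $4m$, with $B$ smooth and connected of genus $g$, with the following properties. It is simply branched over the given points, has ramification index $4$ at each point over $\infty$, and is unramified elsewhere. The extension $\CC(B)/\CC(\PP^1)$ has no proper intermediate field.
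\end{lemma}

\begin{proof}
Write a product of $m$ disjoint $4$-cycles as a product of $3m$ transpositions. Append $m-1$ pairs of equal transpositions which link these cycles, and then $g$ further pairs of equal transpositions. We get $\beta$ transpositions. They generate a transitive group, which must be the full symmetric group $\mathfrak S_{4m}$. The Riemann existence theorem gives the cover, and the Riemann--Hurwitz formula gives its genus. There is no intermediate field because $\mathfrak S_{4m}$ acts primitively.
\end{proof}

Choose the $\beta$ branch points very general. In particular they avoid the roots of $4s^3+27$. Let $X\to B$ be the relatively minimal elliptic surface with equation
\[ y^2=x^3+hx+1 . \]

\begin{lemma}\label{invariants}
All fibres of $X\to B$ are irreducible, and $\chi(\OO_X)=m$. The surface $X$ is a K3 surface if $(m,g)=(2,0)$, and is a minimal surface of Kodaira dimension one otherwise.
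\end{lemma}

\begin{proof}
At a pole of $h$ choose a coordinate $z$ with $h=z^{-4}$. After rescaling $x$ and $y$ the equation becomes $y^2=x^3+x+z^6$, so the fibre is smooth. Thus the singular fibres are the $12m$ fibres of type $I_1$ over the zeros of $4h^3+27$. This gives $\chi(\OO_X)=m$.

By the canonical bundle formula, $K_X$ is the pull-back of a divisor of degree $2g-2+m$ on $B$. For $(m,g)=(2,0)$ this divisor is trivial and $X$ is a K3 surface. In all other cases its degree is positive.
\end{proof}

\begin{proposition}\label{rank}
Pull-back of sections gives an isomorphism $\MW(S)\cong\MW(X)$. Consequently $\rho(X)=3$.
\end{proposition}

\begin{proof}
A section of $X\to B$ is the same as a morphism $\psi:B\to S$ over $\PP^1$. Suppose that $\Gamma=\psi(B)$ is not a section of $S$. By Lemma \ref{hurwitz}, the map $B\to\Gamma$ is then birational. So $\Gamma$ has geometric genus $g$, and $-K_S\cdot\Gamma=F\cdot\Gamma=4m$. The curve $\Gamma$ determines $h$, hence also the branch points of $h$.

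The integral curves on $S$ with these two invariants are parametrized by countably many varieties. By Lemma \ref{severi}, each of them has dimension at most $4m+g-1$. Since
\[ \beta-(4m+g-1)=m+g-1>0, \]
a very general set of $\beta$ branch points does not arise from such a curve. This contradiction proves the first statement. The second follows from Lemma \ref{invariants} and the Shioda--Tate formula \cite{Sh}.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorems \ref{elliptic} and \ref{cones}]
Suppose first that $(m,g)\neq(1,0)$, and let $X$ be as above. Let $C_k\subset X$ be the section induced by $P_k$. It is isomorphic to $B$, and $C_k^2=-\chi(\OO_X)=-m$. Together with Lemma \ref{invariants} and Proposition \ref{rank}, this proves Theorem \ref{elliptic} for these pairs.

Heights are multiplied by the degree of a base change \cite{Sh}, so $C_1$ has height $2m$. All fibres are irreducible, hence $(C_j-C_k)^2=-2m(j-k)^2$. This gives
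\[ C_j\cdot C_k=m\big((j-k)^2-1\big). \]
Now Proposition \ref{criterion} applies, with $\Phi$ equal to $m$ times a fibre. With Proposition \ref{conesgt}, this proves Theorem \ref{cones}.

It remains to treat $(m,g)=(1,0)$. Let $Z$ be a smooth projective surface with infinitely many smooth rational curves of self-intersection $-1$. They satisfy $K_Z\cdot C=-1$, so they would all be components of any effective pluricanonical divisor. Hence $\kappa(Z)=-\infty$. If $Z$ were irrational, they would lie in the finitely many reducible fibres of its Albanese map. So $Z$ is rational.

If $\rho(Z)\leq 9$, then $K_Z^2>0$, and $-K_Z$ is big by the Riemann--Roch theorem. The argument of Remark \ref{genus}, applied to $-K_Z$, then leaves only finitely many such curves. So $\rho(Z)\geq 10$. The surface $S$ attains this bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{table}]
A minimal surface with $\kappa=-\infty$ has Picard number at most two. On a minimal surface with $\kappa=0$ every negative curve has self-intersection $-2$, by adjunction. The examples are given by Theorem \ref{elliptic} with $(m,g)=(2,0)$ for $\kappa=0$, by the same theorem with $g\geq 1$ for $\kappa=1$, and by Theorem \ref{general} for $\kappa=2$.
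\end{proof}

\section{Discussions}

\subsection{Bounded negativity}

Our results describe the values which can be repeated infinitely often. They neither prove nor disprove the bounded negativity conjecture. The conjecture holds for our surfaces of Picard number three, by Theorem \ref{cones}. For the surfaces of Theorem \ref{general} with larger Picard number we have not determined all negative curves.

\subsection{Prescribing several values}

Theorem \ref{cones} shows that any single negative integer is the only self-intersection of negative curves on some surface of general type, and is attained there infinitely often. We do not know whether the same is true for every finite set of negative integers, nor whether Picard number three would suffice.

\end{document}
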